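# Finding matchings in dense hypergraphs of unbounded uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that, for any $n$-vertex $k$-uniform hypergraph of minimum codegree at least $m-c$, finds a matching of size $m$ or reports that there is none, in time $n^{O(k)}+2^{O(k(k+c))}$. All implicit constants are absolute, so $k$ may be part of the input. The previous algorithm, due to Han and Keevash, treats $k$ as fixed, and its exponent of $n$ grows exponentially with $k$. Under the Exponential Time Hypothesis, our exponent $k(k+c)$ is optimal up to a constant factor, even when $c=0$.

## 1. Introduction

Deciding whether a hypergraph has a perfect matching is NP-complete, even when all edges have size three [11]. A minimum degree condition can make the problem tractable, and for edges of fixed size this is now well understood. We determine what happens when the edge size may grow.

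### 1.1. Perfect matchings under minimum degree conditions

A *$k$-graph* $H$ has a vertex set $V$ of size $n$, and its edges are $k$-subsets of $V$. A *matching* is a set of disjoint edges, and it is *perfect* if it covers $V$. For a $(k-1)$-set $S$, let $N(S)$ be the set of vertices $v$ such that $S+v$ is an edge. The *minimum codegree* $\delta_{k-1}(H)$ is the least value of $|N(S)|$.

Rödl, Ruciński and Szemerédi [16] determined the codegree that forces a perfect matching for large $n$, which is close to $n/2$. Below this value there are *divisibility barriers*: the vertices carry labels in an abelian group, all edges have the same label sum, and $V$ has the wrong sum. Below $n/k$ there are also *space barriers*, in which fewer than $n/k$ vertices meet every edge.

### 1.2. Algorithms

Szymańska [17] proved NP-completeness at codegree $(1/k-\varepsilon)n$. Keevash, Knox and Mycroft [12] gave a polynomial-time algorithm at codegree $(1/k+\varepsilon)n$, and Han [5] solved the decision problem at codegree $n/k$. Han and Treglown [7] treated other degree conditions. The result that we improve is the following.

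**Theorem 1.1** (Han and Keevash [6]). *Fix $k\ge3$. Given a $k$-graph with $\delta_{k-1}(H)\ge m-c$, one can find a matching of size $m$, or a certificate that none exists, in time $O_k(n^{2^{k+1}k^2+k}+2^{O_k(c)}n^k)$.*

All these algorithms fix $k$ and use exhaustive search until $n$ exceeds an unspecified function of $k$. The table compares their running times for perfect matchings.

| Reference | Codegree | Uniformity | Running time |
|---|---|---|---|
| [12] | $(1/k+\varepsilon)n$ | fixed | $O_{k,\varepsilon}(n^{3k^2-7k+1})$ |
| [5] (decision only) | $n/k$ | fixed | $O_k(n^{3k^2-5k})$ |
| [6] | $n/k-c$ | fixed | $O_k(n^{2^{k+1}k^2}+2^{O_k(c)})$ |
| This paper | $n/k-c$ | arbitrary | $n^{O(k)}+2^{O(k(k+c))}$ |

### Main results

Throughout, $k\ge3$ and $c\ge0$ are integers, and implicit constants are absolute.

**Theorem 1.2.** *There is a deterministic algorithm that, given any $k$-graph $H$ with $k\mid n$ and $\delta_{k-1}(H)\ge n/k-c$, finds a perfect matching or reports that none exists, in time $n^{O(k)}+2^{O(k(k+c))}$.*

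**Theorem 1.3.** *The same time suffices to find a matching of size $m\le n/k$, or report that none exists, in any $k$-graph with $\delta_{k-1}(H)\ge m-c$.*

The first term allows for reading the input. The second cannot be improved, assuming the Exponential Time Hypothesis (ETH).

**Theorem 1.4.** *Under ETH there is $\varepsilon>0$ such that no algorithm decides the problem in Theorem 1.2 in time $2^{\varepsilon k(k+c)}n^{O(k)}$. This remains true if we require $c=0$, or if we fix any $k\ge10$.*

**Corollary 1.5.** *For $k$-graphs with $N$ edges and minimum codegree at least $n/k$, where $k$ is part of the input, the perfect matching problem can be solved in time $2^{O((\log N/\log\log N)^2)}$. Under ETH, the $O$ cannot be replaced by $o$.*

Thus, under ETH, this problem is neither in P nor NP-complete. We use Theorem 1.1 for $k$ below an absolute constant. Unlike [6], we do not give a structural certificate for a negative answer.

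*Proof of Theorem 1.3 assuming Theorem 1.2.* We use the reduction of [6]. Write $n-km=a(k-1)+b$ with $0\le b\le k-2$. For each set of $b$ vertices, delete it, add $a$ new vertices, and add all $k$-sets containing a new vertex. The result has $k(m+a)$ vertices and minimum codegree at least $m+a-(c+k)$. One of these at most $n^k$ hypergraphs has a perfect matching exactly when $H$ has a matching of size $m$. Finally, $xy\le x^2+y^2$ turns a product of running times into a sum. ∎

## 2. Preliminaries

In Sections 2, 4 and 5 we fix absolute constants
$$1/k_0,\ 1/C\ll 1/K\ll\eta\ll\alpha\ll1$$
and assume that
$$k\ge k_0,\qquad n=km,\qquad \delta_{k-1}(H)\ge m-c,\qquad m\ge C(k+c).$$
Put $\lambda=m/k$. Implicit constants do not depend on this hierarchy, except in running times and numbers of candidates. We ignore inessential rounding.

*Efficiently* means in time $2^{O(k^2)}n^{O(k)}$. A *socket* is a $(k-1)$-set of vertices. A set is *matchable* if it induces a hypergraph with a perfect matching.

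### 2.1. Extremal versus non-extremal

As in [5, 6], we treat hypergraphs close to a space barrier separately and use lattice-based absorption for the rest. The new difficulty is that $n$ may be as small as $Ck^2$. Deleting $C$ edges can then destroy a neighbourhood, whereas removing a divisibility barrier may take about $k$ edges.

We distinguish two kinds of deletion. Sets confined to a few parts of a random partition do little damage. Arbitrary edges do little damage when the divisibility group is large, because neighbourhoods then lie in many different classes. Most of the work goes into reaching a large group.

We also use colour coding [1], which was applied to set packing in [3]. One can construct $2^{O(p)}\log n$ maps $V\to[p]$, in time $2^{O(p)}n^{O(1)}$, such that every set of at most $p$ vertices is mapped injectively by one of them [15]. Dynamic programming over sets of colours then finds matchings on at most $p$ vertices with prescribed additive statistics.

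### 2.2. Blocks

We partition $V$ into $q=Kk$ *blocks*, and identify a set of blocks with its union. The *width* of a set is the number of blocks it meets. A set is *local* if its width is at most $100$.

**Lemma 2.1.** *We can efficiently choose blocks of sizes between $m/2K$ and $2m/K$ with the following property. Every local socket $S$ has a set $N^*(S)\subseteq N(S)$ of size at least $(1-1/K)m$ with at most $m/q$ vertices in each block.*

*Proof.* Assign the vertices to blocks independently and uniformly. Fix $m-c$ neighbours of each socket. The expected number of local sockets is at most $\lambda^{2k}$, and the blocks of $S$ are independent of those of its neighbours. By Hoeffding's inequality, any given $j$ blocks contain more than $jm/q+m/4K$ of the fixed neighbours with probability at most $e^{-m/8K^2}$.

Including the events that a block has the wrong size, the expected number of failures is at most $\lambda^{2k}2^qe^{-m/8K^2}+2qe^{-m/8K}<1$. Conditional expectations give a partition with no failures. Trimming the fixed neighbours to $\lfloor m/q\rfloor$ per block loses at most $m/4K+q$ of them. ∎

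The block sizes imply that there are at most $\lambda^{2k}$ local sets of size at most $k$.

### 2.3. Divisibility and lattices

The group defined next is a version of the coset group of [12].

**Definition 2.2.** A *frame* $\mathcal A=(U,\mathcal P)$ consists of a set $U\subseteq V$ and a partition $\mathcal P$ of some blocks into *pieces*, each inside one block. These blocks are *closed* and the others are *open*. The *cost* of the frame is $|\mathcal P|$, and its *free set* $F$ consists of the vertices of $U$ in open blocks.

A subset of $U$ is *admissible* if it is local and meets at most one piece. Admissible sockets are also required to have width at most $99$.

Let $\Gamma$ be $\mathbb Z^U$ modulo the indicator vectors of admissible edges, and let $[X]\in\Gamma$ be the *class* of a set $X$. Let $\Gamma_i$ consist of the elements with coordinate sum $i$ modulo $k$. The *order* of $\mathcal A$ is $g=|\Gamma_0|$.

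The *free frame* is $(F,\mathcal P)$. Its group is denoted by $\Gamma(F)$, and its order $f$ is the *free order* of $\mathcal A$. A *refinement* of $\mathcal A$ is obtained by deleting vertices from $U$, closing blocks and splitting pieces. A newly closed block becomes one piece. Groups can be computed in time $n^{O(k)}$ using Smith normal form.

Suppose $g$ is finite. A vertex $v$ in a closed block has *weight* $w(v)=0$. Otherwise $w(v)=\max\{1,n_v\}/g$, where $n_v$ is the number of classes of admissible sockets having $v$ as a neighbour. Thus $w(v)=1/g$ for $v\in F$. The *loss* of the frame is $w(V\setminus U)$.

A frame is *sound* if its order is finite, its cost is at most $\eta^3q$, its loss is at most $\eta^3m$, and every element of $\Gamma_{-1}$ is the class of a socket in $F$ of width at most $3$. A class $x\in\Gamma_1$ is *live* if $|N^*(S)\cap F|\ge(1-\eta)m$ for every admissible socket $S$ of class $-x$. Note that all these neighbours have class $x$.

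**Lemma 2.3.** *Let $\mathcal A$ be sound.*

*(a) All but $\eta g$ classes in $\Gamma_1$ are live, and $g\le2k$. At most $g\eta^3m$ vertices of open blocks lie outside $F$.*

*(b) Let $P$ consist of $\theta q$ open blocks, where $\theta\ge10\eta$. Take at most $\theta m/10$ disjoint admissible sets, each of size at most $k-2$ and width at most $97$, containing at most $k$ vertices of $P$ in total. Then we can extend them to disjoint admissible edges by adding to each a subset of $F\cap P$ of width at most $3$.*

*Proof.* For $x\in\Gamma_1$, count the vertices of open blocks outside $U$ that are neighbours of some admissible socket of class $-x$. The average count is at most $\eta^3m$, so all but $\eta g$ counts are at most $\eta m/2$. These classes are live, since closed blocks contain at most $\eta^3m$ vertices of any $N^*(S)$. Each live class contains at least $(1-\eta)m$ vertices, so $g\le2k$. The last assertion of (a) holds because weights in open blocks are at least $1/g$.

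For (b), split $P$ into halves and proceed greedily. Pad the current set to a $(k-2)$-set $T$ using one block in the first half. Choose $x$ such that $x$ and $-[T]-x$ are both live. Add a vertex $a$ of class $x$ and then a vertex of $N^*(T+a)$, both from the second half. There are at least $(\theta/2-\eta)m$ options for each, of which at most $\theta m/5+2k$ are unavailable. ∎

By choosing $P$ suitably, we can make the added vertices avoid any $q/2$ given blocks. We call such vertices *fresh*.

Disjoint sets $Q,Q'$ are *twins via $T$* if $T\cup Q$ and $T\cup Q'$ are admissible edges. Twins have the same class. Applying (b) twice, every $Q\subseteq F$ of width at most $97$ with $2\le|Q|\le k-2$ has a fresh twin of width at most $3$, via a fresh set. If $|Q|\ge3$, we may instead prescribe one vertex of the twin in $F\setminus Q$.

**Lemma 2.4.** *The frame $(V,\emptyset)$ is sound. Suppose $\mathcal A$ is sound and $\mathcal A'=(U',\mathcal P')$ is a refinement of cost at most $\eta^3q$ with $w(V\setminus U')\le\eta^3m$. Then $\mathcal A'$ is sound, the natural map $\Gamma'\to\Gamma$ is onto, and $w'\le w$.*

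*Proof.* The proof of Lemma 2.3 works with the new free set $F'$ in place of $F$, so (b) holds for $\mathcal A'$. For $(V,\emptyset)$, (b) follows directly from Lemma 2.1.

Let $\Pi\subseteq\Gamma'$ be the set of classes of pairs in $F'$. Take $u\in U'$ and $v\in F'$. Each element of $\Pi$ is the class of a fresh pair $Q$, and applying (b) twice gives a pair $Q'$ with $[Q+u]=[Q'+v]$. The finite set $\Pi$ is therefore invariant under all the differences $[u]-[v]$. These generate $\Gamma'_0$, so $\Pi=\Gamma'_2$. Adding fresh pairs to a $(k-3)$-set in one block gives sockets of every class.

The image of $\Gamma'$ contains more than half of $\Gamma_1$, so the map is onto. Its fibres have equal size, which gives $w'\le w$ and the bound on the loss. ∎

In particular, such a refinement either leaves the group unchanged or at least doubles the order.

## 3. The algorithm

An *extremal pair* consists of disjoint sets $A,I\subseteq V$ with $|A|\le m$ and the following properties.

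- The set $V\setminus(A\cup I)$ is covered by $3\alpha q$ blocks and $40\alpha m$ further vertices.
- We have an efficient procedure that partitions any $I'\subseteq I$, with $|I'|\ge n/2$ and $(k-1)\mid|I'|$, into sockets each having at least $(1-40\alpha)m$ neighbours in $A$.

The next two theorems are proved in Sections 4 and 5, under the assumptions of Section 2.

**Theorem 3.1.** *If $H$ has a perfect matching, we can efficiently list $2^{O(k^2)}$ candidates, one of which is a perfect matching or an extremal pair.*

**Theorem 3.2.** *If $H$ has a perfect matching and we are given an extremal pair, we can find a perfect matching in time $2^{O(k(k+c))}n^{O(k)}$.*

**Procedure PerfectMatching.**

1. If $k<k_0$, apply Theorem 1.1.
2. If $n<Ck(k+c)$, use dynamic programming over subsets of $V$.
3. Otherwise construct the blocks, run the algorithm of Theorem 3.1, and run that of Theorem 3.2 on each candidate pair. Abandon any branch that fails or exceeds its time bound.
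4. Output a verified perfect matching if one was found, and "no" otherwise.

*Proof of Theorem 1.2.* Step 2 takes time $2^{O(n)}=2^{O(k(k+c))}$. In Step 3, some branch finds a perfect matching whenever one exists. The total time is $2^{O(k(k+c))}n^{O(k)}$, which gives the stated bound. ∎

## 4. The non-extremal case

In Sections 4.1–4.3, all frames are sound and have cost at most $\eta^4q+O(k)$. By Lemma 2.4, the refinements that we form are also sound.

### 4.1. Almost perfect matching or extremal pair

Given $R\subseteq V$ and $\nu$, call a socket in $R$ *wild* if it has at least $3\nu$ neighbours in $R$. From $3\nu$ disjoint wild sockets we obtain $\nu$ disjoint edges in $R$, as follows. Choose distinct neighbours for the sockets, and join each socket to the one containing its neighbour, if there is one. This graph is $3$-colourable, and we keep a largest colour class.

**Lemma 4.1.** *Let $|R|\ge0.9n$ and $\nu\le12\alpha m$. We can efficiently find either $\nu$ disjoint local edges in $R$, or a set $B$ of fewer than $3\nu$ vertices with the following property. Every $I'\subseteq R\setminus B$ with $|I'|\ge n/2$ and $(k-1)\mid|I'|$ can be efficiently partitioned into sockets of width at most $3$ that are not wild.*

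*Proof.* Remove from $R$ a maximal disjoint family of wild sockets of width at most $3$, leaving $R_0$. Next choose greedily disjoint wild sockets $X\cup T$, where $X\subseteq R\setminus R_0$ and $T\subseteq R_0$ each lie in one block, always taking $X$ as small as possible. We may assume that both families have fewer than $3\nu$ members.

Let $B$ be the union of the singleton sets $X$, and let $R_1$ be $R_0$ without the sets $T$. Split every other $X$ into two non-empty parts, and group the remaining vertices of $R\setminus(R_0\cup B)$ into parts by block. By the greedy choice, a subset of a part, padded from one block of $R_1$, is never wild. We cover $I'\setminus R_0$ with at most $10\nu+q$ such sockets inside $I'$.

The rest of $I'$ lies in $R_0$. Set aside $q$ disjoint sockets of width $1$ from it. List the other vertices block by block, inserting one of these sockets after each block. Consecutive groups of $k-1$ vertices then have width at most $3$. ∎

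The exchanges in the next proof extend those of Han [4].

**Lemma 4.2.** *Let $F$ be the free set of a frame, and let $F^\circ\subseteq F$ be such that $F\setminus F^\circ$ has width at most $2\alpha q$. We can efficiently find an extremal pair, or a matching of local edges in $F^\circ$ covering all but $2\alpha^3n$ vertices of $F^\circ$.*

*Proof.* Work in the free frame. Suppose first that $f\ge1/\eta$. Reserve $\alpha^4q$ open blocks avoiding $F\setminus F^\circ$. Cut the rest of $F^\circ$, block by block, into $(k-2)$-sets, leaving at most $qk$ vertices. Complete each set with two reserved vertices, as in Lemma 2.3(b). This uses at most $4m$ reserved vertices, so at most $16/\alpha^4<f/10$ classes lose $\alpha^4m/4$ of them. We can always avoid those classes.

Now suppose that $f<1/\eta$. Then all classes are live, so every admissible socket has at least $(1-3\alpha)m$ neighbours in $F^\circ$. Let $M$ be a matching of local edges in $F^\circ$ leaving at least $\alpha^3n$ vertices uncovered. Choose $t=\alpha^3m/2$ disjoint uncovered sockets $S_i$ of width $1$.

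If some $S_i$ has an uncovered neighbour in $F^\circ$, enlarge $M$. Otherwise let $D\subseteq V(M)$ consist of the neighbours of at least two $S_i$. Since $t(1-3\alpha)m\le t|D|+n$, we have
$$|D|\ge(1-4\alpha)m.\tag{4.1}$$
If an edge of $M$ contains two vertices of $D$, replace it by two edges using distinct $S_i$. We may therefore assume that $|D|\le|M|\le m$. The same count shows that the set $A\subseteq D$ of neighbours of at least $t/2$ sockets $S_i$ has size at least $(1-8\alpha)m$.

Call an edge of $M$ *plain* if it avoids $A$. There are at most $8\alpha m$ plain edges. For $j\in\{1,2\}$, suppose that $j$ disjoint local edges in $F^\circ\setminus A$ together meet fewer than $j$ plain edges. Then we can enlarge $M$: insert them, delete the edges they meet, and rematch the released vertices of $A$ to untouched $S_i$. Assume that this is impossible.

Remove the plain edges from $F^\circ\setminus A$. Then remove a maximal disjoint family of sockets of width $1$ that each have two neighbours in some plain edge. There is at most one such socket for each plain edge. In the remaining set $J$, every socket of width $1$ has at least $(1-11\alpha)m$ neighbours in $A$. The set $Z=F^\circ\setminus(A\cup J)$ has size at most $16\alpha n$.

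Apply Lemma 4.1 with $R=F^\circ\setminus A$ and $\nu=12\alpha m$. If it returns $B$, then $(A,R\setminus B)$ is an extremal pair, by Lemma 2.3(a).

Otherwise we obtain a matching $M'$ of $12\alpha m$ local edges avoiding $A$. While $\alpha^3n$ vertices of $Z$ are uncovered, choose $t$ uncovered sockets of width $1$ in $Z$. Either add an edge using one of them, or replace one edge of $M'$ by two such edges. Each move covers at least $k-2$ more vertices of $Z$, so $|M'|\le30\alpha m$ throughout, and (4.1) shows that a move is always available. Every edge has at most one vertex in $A$, and the number of edges avoiding $A$ never decreases.

Finally, greedily match uncovered sockets of width $1$ in $J$ to $A$. At most $(1-12\alpha)m$ vertices of $A$ are ever used, so this succeeds. At most $\alpha^3n+qk+m\le2\alpha^3n$ vertices remain. ∎

### 4.2. An absorbing lemma

We first show that exchanges between two edges detect all divisibility constraints.

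**Lemma 4.3.** *Let $\chi$ be a function on the admissible sockets of a free frame. Suppose that $\chi(X\cup Q)=\chi(X\cup Q')$ whenever both sets are admissible sockets, $Q,Q'$ are twins via $T$, and $X$ avoids $Q\cup Q'\cup T$. Then $\chi(S)=\chi(S')$ for any disjoint sockets $S,S'\subseteq F$ of width at most $3$ with $[S]=[S']$.*

*Proof.* All sets lie in $F$. Let $2\le j\le k-3$. For $j$-sets $X,X'$ of width at most $70$, write $X\equiv X'$ if $\chi(X\cup Q)=\chi(X'\cup Q)$ for all $(k-1-j)$-sets $Q$ of width at most $20$ avoiding $X\cup X'$.

Replacing $Q$ by twins shows that it suffices to test fresh sets $Q$ of width at most $3$. For $j\le k-4$, it also suffices to test sets consisting of a given vertex $v\notin X\cup X'$ and such a fresh set. Consequently, within the stated bounds on size and width:

- $\equiv$ is an equivalence relation;
- twins are equivalent;
- $X\equiv X'$ if and only if $X+v\equiv X'+v$.

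Let $\mathcal C_j$ be the set of equivalence classes of $j$-sets. Each has a fresh representative and, for $j\ge3$, a representative containing any given vertex. Adding $v$ therefore defines a bijection $\tau_v:\mathcal C_j\to\mathcal C_{j+1}$, and these bijections commute.

Identify all the $\mathcal C_j$ using $\tau_o$ for a fixed vertex $o$. The $\tau_v$ become commuting permutations $\psi(v)$ of $\mathcal C_2$. Put $\psi(X)=\prod_{v\in X}\psi(v)$. Adding fresh pairs shows that, for sets of equal size between $2$ and $k-5$ and width at most $60$,
$$\psi(X)=\psi(X')\iff X\equiv X'.$$

We claim that $\psi(e)=\psi(e')$ for all admissible edges $e,e'$. Split $e$ into two sets of size at least $5$ and width at most $56$. Replace each in turn by a fresh twin via the other, and do the same for $e'$. This preserves $\psi$, so we may assume that $e,e'$ are disjoint and have width at most $6$.

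Now repeatedly replace three vertices of $e\setminus e'$ by a twin, via the rest of $e$, consisting of one vertex of $e'$ and a fresh pair. Always include the previous fresh pair among the three vertices. The width stays at most $14$. Eventually the two edges differ only in a pair of twins, which proves the claim.

It follows that $\psi(S)=\psi(S')$. Make the same replacements in $S$, now via fresh sets, to obtain $O\cup P$, where $S'=O\cup P'$ and $P,P'$ are pairs. This preserves both $\psi$ and $\chi$. Hence $P\equiv P'$, and so $\chi(S)=\chi(S')$. ∎

A *$\theta$-absorber* for a frame is a set $W\subseteq U$ of size $O(k^2)$ and width $O(k)$, together with an efficient procedure. Given $X\subseteq U\setminus W$ of width at most $\theta q$ with $[U\setminus X]=0$, the procedure returns a perfect matching of $H[U\setminus X]$ or an extremal pair.

A frame is *stable* if closing at most $3000k/f$ further blocks never increases its free order. Repeatedly closing a set that violates this gives a stable refinement at additional cost $O(k/f)$, since the free order doubles each time. We call this refinement a *stabilisation*.

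**Lemma 4.4** (Absorbing Lemma). *Given a stable free frame and a set $Z$ of at most $k/f$ blocks, we can efficiently find a $100\eta$-absorber of width $O(k/f)$ avoiding $Z$.*

*Proof.* Choose a live class $x_0$ whose vertex set $F_0\subseteq F$ has size at most $2n/f$. A *link* between $y,y'\in F_0$ is a set $L\subseteq F\setminus\{y,y'\}$ such that $L+y$ and $L+y'$ both have perfect matchings of admissible edges. This is reachability in the sense of Lo and Markström [13]. Disjoint links with a common end can be concatenated. A link is *short* if it has $2k-1$ vertices and width at most $7$.

*Step 1: a small dominating set.* Fix $y\in F_0$. In the proof of Lemma 2.3(b), there are at least $(1-2\eta)q$ choices for each of the three blocks used to extend $y$. So for at least $0.99q^3$ triples $\mathbf B$ of blocks we can fix a socket $S$ in their union, inside $F$, with $y\in N(S)$. Call $(v,\mathbf B)$ a *mark* of $y$ if $v\in N^*(S)\cap F$. Take $|N^*(S)|\le m$; then $y$ has at least $0.9mq^3$ marks, and at most $m$ for each triple.

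Build $R\subseteq F_0\setminus Z$ greedily, adding a vertex whenever it has $mq^3/4$ marks not belonging to any earlier vertex. Then $|R|\le4|F_0|/m\le8k/f$.

Every $y\in F_0\setminus(Z\cup R)$ has a short link to $R$ avoiding any given $q/200$ blocks. To see this, also forbid the blocks meeting $R+y$. At least $mq^3/2$ marks of $y$ are shared with $R$ and involve no forbidden block. Some $v$ occurs in more than $9q^2$ of them, and so occurs with two triples having no common block. Take the socket of $y$ for one triple and the socket of a vertex of $R$ for the other. Together with $v$, they form the link.

*Step 2: connecting $R$.* Choose a maximal family of disjoint links that form a forest on $R$, avoid $R\cup Z$, and each have size at most $6k$ and width at most $250$. Let $W$ be their union with $R$. Close $Z$ and the blocks meeting $W$, obtaining a free set $F'$. By stability, $\Gamma(F')=\Gamma(F)$.

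All short links in $F'$ from a vertex $y\in F_0\cap F'$ lead to the same tree $\chi(y)$ of the forest. Indeed, given two such links, concatenate each with a third avoiding both, and use maximality. Similarly, $\chi(y)=\chi(y')$ if $y,y'$ have a link in $F'$ of size at most $2k$ and width at most $200$.

For an admissible socket in $F'$ of class $-x_0$, let $\chi$ be the common value on its neighbours in $F'$. Give all other sockets one new value. The hypothesis of Lemma 4.3 holds in $F'$, because $X\cup Q\cup Q'\cup T$ links a neighbour of $X\cup Q$ to a neighbour of $X\cup Q'$. Hence $\chi$ is constant on $F_0\cap F'$. Let $\mathcal T$ be the corresponding tree.

We show that $W$ is an absorber. Let $X$ be as in the definition.

*Step 3: absorbing one socket.* Choose a set $P_1$ of $100\eta q$ open blocks avoiding $X\cup W\cup Z$. Cut $F\cap P_1$, block by block, into at most $300\eta m$ sets of size at most $k-2$. Extend these to a matching $M_1$ using $O(\eta q)$ fresh blocks.

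Let $D=F_0\cap P_1$. For $v\in D$, with $v\in e_v\in M_1$, draw arcs from $v$ to $N^*(e_v-v)\cap D$. Every admissible socket $S$ of class $-x_0$ has at least $99\eta m$ vertices of $N^*(S)$ in $D$. At least $d=50\eta m$ of these avoid any given $17k$ blocks.

Select *terminals* greedily: while some vertex has $d/4$ in-neighbours with no arc to a terminal, make it a terminal. There are at most $4|D|/d\le16k$ terminals. Delete from $M_1$ the edges meeting their blocks.

For every such $S$, there is a directed path $v_1\dots v_jz$ with $v_1\in N(S)$ and $z$ a terminal, where the $v_i$ lie in distinct blocks without terminals. Indeed, let $D_j$ be the set of ends of such paths $v_1\dots v_j$. Then $|D_1|\ge d$. If $j<k$ and no vertex of $D_j$ has an arc to a terminal, then $|D_{j+1}|\ge4|D_j|$. This cannot continue for $k-1$ steps. Breadth-first search finds the path.

Attach the terminals to $\mathcal T$ by disjoint fresh short links in $F'$. Let $W'$ consist of $V(M_1)$ and all vertices and links of the enlarged tree. Then $[W']=x_0$, and $W'$ has width $O(\eta q)$.

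If $S$ is an admissible socket of class $-x_0$ avoiding $W'$, then $W'\cup S$ is matchable. Shift $M_1$ along the path, so that $S$ receives $v_1$ and $e_{v_j}-v_j$ receives $z$. Then root the tree at $z$, and match each link with its lower end.

*Step 4: absorbing edges.* Following the idea of [16], say that a set *serves* two $(k-2)$-sets $T,T'$ if it contains disjoint pairs completing them to edges. We find a matching $M_2$ avoiding $X\cup W'$, with edges of width at most $7$, such that any $T,T'\subseteq F$ of width at most $97$ are served by $\alpha^2m$ of its edges.

Fix a set $P_2$ of $\alpha q$ fresh open blocks. We choose $r=\alpha m/20$ disjoint subsets of $F\cap P_2$ one at a time, each of size at most $k-2$ and width at most $4$. Let $u(S)$ count the used vertices in $N^*(S)$, and let $s(T,T')$ count the chosen sets serving $T,T'$.

Consider the following random choice. In each of four rounds, pick a uniform block of $P_2$ and $\lfloor k/5\rfloor$ independent uniform vertices of it. Keep the vertices that are free and unused. Each draw lies in $N^*(S)$ with probability at most $2/k$, so the expected value of $2^{u(S)}$ grows by a factor less than $8$.

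Suppose that all $u(S)\le\alpha m/4$. For a socket $S$ with $-[S]$ live, a third of the blocks of $P_2$ contain at least $m/4q$ available vertices of $N^*(S)$, even after excluding $O(k)$ vertices. A round therefore hits one with probability at least $1/200$. Making the choices in Lemma 2.3(b) for $T$ and then for $T'$, the random set serves $T,T'$ with probability at least $p=200^{-4}$.

So we can choose the $j$th set without increasing
$$\sum_S 2^{u(S)}8^{-j}+\sum_{T,T'}2^{-s(T,T')}(1-p/2)^{-j},$$
where $S$ ranges over admissible sockets. Initially this is at most $2\lambda^{4k}\le2^{\eta m}$. Hence $u(S)\le3r+\eta m\le\alpha m/4$ throughout, and finally $s(T,T')\ge pr/2-\eta m\ge\alpha^2m$. Extend the chosen sets to $M_2$ using $\alpha q/2$ fresh blocks.

*Step 5: completion.* Apply Lemma 4.2 to $F\setminus(X\cup W'\cup V(M_2))$. We may assume that it returns a matching. List the uncovered vertices block by block, inserting after each block the vertices of an edge removed from $M_2$. The length of the list is $-1$ modulo $k$.

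While the length is at least $2k-1$, take the first two groups of $k-2$ vertices. Complete them using an unused edge of $M_2$ that serves them, and append the other $k-4$ vertices of that edge to the list. Any $k-1$ consecutive vertices have width at most $21$, and we need fewer than $\alpha^2m$ edges of $M_2$ in total.

We finish with an admissible socket $S$. Its class is $[F\setminus X]-[W']=-x_0$, so $W'\cup S$ is matchable. ∎

### 4.3. Absorbing or refining

Let $\mathcal A$ be a frame, and let $F'\subseteq F$ be the free set after closing some further blocks. Let $G$ be the kernel of $\Gamma(F')\to\Gamma$.

A *switch* consists of an admissible edge $e$ and a matching $M$ of at most two admissible edges, none contained in $F'$, such that $e\setminus F'=V(M)\setminus F'$. This common set is the *core* of the switch. Its *value* is $[e\cap F']-[V(M)\cap F']\in G$.

Given a family of switches, a subgroup $G'\le G$ *sees* a core if some switch with that core has value outside $G'$. The family is *rich* if switches with different cores are disjoint and every proper subgroup of index $h$ sees at least $h$ cores.

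**Lemma 4.5.** *Let $W$ be a $\theta$-absorber for the free frame on $F'$, where $\theta\ge21\eta$. Together with a rich family of $O(k)$ switches avoiding $W$, it gives a $(\theta-11\eta)$-absorber for $\mathcal A$.*

*Proof.* Let $X$ be given, avoiding $W$ and the switches. By Lemma 2.3(b), we can cover the vertices of $U\setminus(F'\cup X)$ outside the cores using $10\eta q$ fresh blocks in $F'$.

Each core can be covered by either side of any of its switches. The possible classes of the vertices used in $F'$ form a subset of a coset of $G$. We claim that the sum of these subsets is a whole coset. Otherwise its stabiliser $G'$ is a proper subgroup, of index $h$ say. Modulo $G'$, every partial sum has trivial stabiliser, so each core seen by $G'$ enlarges it. There are at least $h$ such cores, which is impossible.

We can therefore cover the cores so that the uncovered set has class $0$ in $\Gamma(F')$. Now use $W$. ∎

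**Lemma 4.6.** *Let $\mathcal B$ refine $\mathcal A$, and let $G'\le G$ have index $h$. If every switch of $\mathcal B$-admissible edges has value in $G'$, then $\mathcal B$ has order at least $gh$.*

*Proof.* We label the vertices of $\mathcal B$ in $\Gamma(F')/G'$. Give $v\in F'$ the label $[v]$. For any other $v$, choose a $\mathcal B$-admissible edge $e_v$ through $v$ with $e_v-v\subseteq F'$, and give $v$ the label $-[e_v-v]$.

Every $\mathcal B$-admissible edge $e$ has label sum zero, by induction on $|e\setminus F'|$. If this set is $\{v\}$, compare $e$ with $e_v$. If it is larger, split it into two non-empty sets of size at most $k-2$ and width at most $97$. Extend these disjointly in $F'$, and use the resulting switch.

We obtain a homomorphism from the group of $\mathcal B$ to $\Gamma(F')/G'$, which is onto by Lemma 2.4. ∎

Put $\kappa=k^{1/10}$. An *improvement* of $\mathcal A$ is a refinement, of order $g'$ and free order $f'$, that deletes at most $2g'/g$ vertices, all from closed blocks, and is of one of two kinds:

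- *cheap*: $g'\ge2g$, and the cost grows by $O(k^{9/10})$;
- *expensive*: $g'\ge\kappa g$ or $f<\kappa\le f'$, and the cost grows by $O(k)$.

A chain of refinements contains at most $11$ expensive improvements.

**Lemma 4.7.** *Take $F'=F$, and let $Z$ consist of $O(k^{9/10})$ blocks. We can efficiently find an improvement, or a rich family of $O(k)$ switches whose free vertices avoid $Z$. If $|G|\le\kappa$, the family has at most $k^{1/4}$ members.*

*Proof.* We use a greedy *run*, which maintains a list of switches and a refinement $\mathcal B$, initially with $Z$ closed. A rule specifies which proper subgroups of $G$ are *active*. An inactive subgroup never becomes active again.

A switch of $\mathcal B$-admissible edges is *eligible for $G'$* if its value is outside $G'$ and its core either avoids all listed cores or is a listed singleton not seen by $G'$. While some switch is eligible for an active subgroup, list one with smallest core, and call that subgroup its *witness*. Close the blocks that the switch meets. Separate its core from its piece, and split the core into two non-empty pieces unless it is a singleton.

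Suppose that a run ends with an active subgroup $G'$ of index $h$. Delete the singleton cores seen by $G'$. Every switch in the resulting frame has its core in one piece, and its value lies in $G'$. Otherwise it would be eligible at the end, or it would have been preferred to the listed switch whose core properly contains its own. By Lemma 4.6, the order is now at least $gh$.

To bound the length of a run, consider any set of its switches. Take the last one, with witness $G_1$, and discard all switches on the cores that $G_1$ sees at that time. Repeat with the last remaining switch, obtaining $G_2,G_3,\dots$. The intersections $G_1\cap\dots\cap G_j$ strictly decrease, so there are at most $\log_2|G|$ stages. If all the witnesses have index at most $2^{-r}|G|$, then
$$\sum_j|G:G_j|\le(r+2)2^{-r}|G|.\tag{4.2}$$
Also, the witness of the $(r+1)$st switch on a core has order at least $2^r$.

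*First run.* A proper subgroup of index $h\le\kappa$ is active if it sees fewer than $h$ singleton cores and fewer than $k^{1/5}$ other cores. The run lists $O(k^{1/5}\log^2k)\le k^{1/4}$ switches. If an active subgroup remains, we have a cheap improvement. Otherwise, if $|G|\le\kappa$, the list is rich.

In the remaining case, form $t=\lceil\log^3k\rceil$ disjoint families $\mathcal O_1,\dots,\mathcal O_t$ from the switches with non-singleton cores. Each family receives $\lceil\kappa\rceil$ batches. A batch is a minimal set of remaining switches whose values generate the same subgroup as all the remaining values, so it has at most $\log_2|G|$ members. Any subgroup that saw $k^{1/5}$ non-singleton cores sees at least $\kappa$ cores in every $\mathcal O_i$.

*Second run.* Keep $\mathcal B$, but remove the switches with non-singleton cores from the list. A subgroup of index $h>\kappa$ is now active if it sees fewer than $2h$ listed cores. By (4.2), at most $2(r+2)2^{-r}|G|$ cores receive an $(r+1)$st switch in this run. So the run lists $O(k)$ switches. If an active subgroup remains, we have an expensive improvement.

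Suppose that none remains. Let $\mathcal L_i$ consist of the listed cores meeting $\mathcal O_i$. These sets are disjoint, since each core lies in one piece. We claim that, for some $i$, every subgroup of index $h>\kappa$ sees at least $h$ listed cores outside $\mathcal L_i$.

If not, choose a counterexample $G_i$ of index $h_i$ for each $i$. It sees more than $h_i$ cores in $\mathcal L_i$. For some $h$, there are $\Omega(t/\log k)$ indices with $h\le h_i<2h$. Sample each listed core independently with probability $1/4h$. For each of these indices, with probability more than $1/10$, the subgroup $G_i$ sees a sampled core in $\mathcal L_i$ and none outside it.

Adding the sampled values from the successful $\mathcal L_i$, one set at a time, gives a strictly increasing chain of subgroups. So at most $\log_2|G|$ indices succeed, which contradicts the choice of $t$.

For the index $i$ in the claim, $\mathcal O_i$ and the listed switches with cores outside $\mathcal L_i$ form a rich family. ∎

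**Lemma 4.8.** *For a sound frame of cost at most $\eta^4q$, we can efficiently find a $10\eta$-absorber or an improvement.*

*Proof.* While closing at most $\sqrt k$ blocks increases the free order, close them. If now $f\ge\kappa$, pass to a stabilisation. These operations cost $O(k^{9/10})$, so we may assume that they leave the order unchanged.

If $f\ge\kappa$, Lemma 4.4 gives an absorber $W$ for the free frame, of width $O(k^{9/10})$. Apply Lemma 4.7 avoiding its blocks, and then Lemma 4.5.

Suppose that $f<\kappa$, and let $F'$ be the free set of a stabilisation. If its free order is at least $\kappa$, we have an expensive improvement. Otherwise apply Lemma 4.7. We may assume that it gives a rich family $\mathcal S$ of at most $k^{1/4}$ switches relative to $F$.

Now consider switches of the free frame on $F$, relative to $F'$. Choose them greedily, avoiding the blocks of $\mathcal S$ and of earlier choices, while one has its value outside a proper subgroup that sees fewer cores than its index. By (4.2), we choose at most $2\kappa$.

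The resulting family is rich. Otherwise, by Lemma 4.6, closing the at most $\sqrt k$ blocks used would increase the free order. Lemma 4.4 gives an absorber for $F'$ avoiding those blocks. Apply Lemma 4.5 twice. ∎

### 4.4. Reaching a large group

Let $M^*$ be a perfect matching, and put $g^*=k/\log_2\lambda$.

**Lemma 4.9.** *We can efficiently list $2^{O(k^2)}$ candidates, one of which is a perfect matching, an extremal pair, or a set $V_1$ with a sound frame $\mathcal A_1=(U_1,\mathcal P_1)$ such that:*

- *$V_1$ and $V\setminus V_1$ are matchable, and $|V\setminus V_1|=O(k^2)$;*
- *$\mathcal A_1$ has cost and loss $O(k)$, and order $g_1\ge g^*$;*
- *$U_1\subseteq V_1$ and $|V_1\setminus U_1|\le2g_1$.*

Deleting edges of $M^*$ to correct successive groups might add $\Theta(k)$ to the loss at every doubling of the order. To avoid this, we combine two largely disjoint corrections, each of which bounds the weight of the other.

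*Proof.* We first describe a process that knows $M^*$. It stops as soon as a frame of order at least $g^*$ appears. It maintains one partition $\mathcal P$, which is updated by every use of Lemma 4.8.

The process runs in phases. Each phase has a *root* frame on $V\setminus V(Y_0)$, where $Y_0\subseteq M^*$. The first root is $(V,\emptyset)$. Let $g_0$ be the order of the root, and let $\gamma$ be the index in $\Gamma_0$ of the subgroup generated by the classes of the edges in $M^*\setminus Y_0$.

A *node* is a set $Y\subseteq M^*\setminus Y_0$ together with a refinement of the root on $U=V\setminus V(Y_0\cup Y)$. For a node of order $g$, put $\rho=g/\gamma$, and define the *mass* of an edge as $\mu(e)=\gamma w(e)/k$. The edges of $M^*$ in $U$ have mass at most $1/\rho$, and their classes generate a group of order at most $\rho$. Masses never increase under refinement.

*Steps.* We maintain a list of nodes. A *step* on a node does the following.

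1. Find a smallest set $E$ of edges of $M^*$, outside $Y_0$ and all listed nodes, with $[V(E)]=[U]$. Call $E$ a *fix*, and add it to $Y$. By the pigeonhole principle, $|E|<\rho$.
2. If the order has not grown, then $[U]=0$, and we apply Lemma 4.8. An absorber gives a perfect matching or an extremal pair, so we are done in that case. For an improvement, add to $Y$ the edges of $M^*$ meeting the deleted vertices.

Suppose that the improvement has order $\gamma\rho''$. Then the second operation adds at most $2\rho''/\rho$ edges, each of mass at most $1/\rho''$. Let $\rho'$ be the value after the step. The step adds at most $3\rho'$ edges, of total mass at most $3$. Unless the improvement is expensive, $\rho'\ge2\rho$.

If two listed nodes have the same value of $\lfloor\log_2\rho\rfloor$, replace them by their union, with the current $\mathcal P$, and perform four steps on it. Otherwise add a copy of the root to the list. The phase ends when

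- (A) no fix exists, or
- (B) a step makes an expensive improvement or reaches order at least $\kappa g_0$.

*Bounds within a phase.* For a listed node, let $\sigma$ be the sum of $\sqrt{\rho'}$ over all steps in its history. Let $Y^\circ$ consist of the edges of $Y$ that lie in no fix in its history. We claim that
$$\sigma\le8\sqrt\rho,\qquad \mu(Y^\circ)+\frac{2|Y^\circ|}{\rho}\le12\Big(1-\frac1\rho\Big).\tag{4.3}$$
Four steps multiply $\rho$ by at least $16$, which proves the first bound by induction. That bound also gives $|Y|\le24\rho$.

For the second, suppose that we merge nodes $a,b$ with $|Y_a^\circ|\ge|Y_b^\circ|$. In the union,
$$\mu(Y^\circ)\le\mu_a(Y_a^\circ)+|Y_b^\circ|/\rho_a.$$
After four steps, the old edges contribute at most $|Y_a^\circ|/4\rho_a$ to $2|Y^\circ|/\rho$. Their total contribution to the left side of (4.3) is therefore at most its value for $a$. The edges added in a step contribute at most $6/\rho\le12(1/\rho-1/\rho')$. This proves (4.3).

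Distinct fixes are disjoint, so $Y_a\cap Y_b\subseteq Y_a^\circ\cup Y_b^\circ$. In the union these edges have total mass at most $24$. The others have total mass at most $|Y_a|/\rho_b+|Y_b|/\rho_a\le96$. Thus every node, including one partway through its steps, has $\mu(Y)=O(1)$ and $|Y|=O(\rho)$. By (4.3), a phase contains $O(\sqrt\kappa)$ steps.

*Changing the root.* The new root is the union of all listed nodes. In case (A), we also delete a set $E$ chosen as follows. Working in the group of the current node, greedily choose edges of $M^*$ outside $Y_0$ and all nodes, while they enlarge the set of subset sums. There are fewer than $\rho$ of them.

Every other such edge has its class in the stabiliser of the subset sums. This stabiliser does not contain $[U]$, as there is no fix. But $[U]$ is a sum of classes of edges in $M^*\setminus Y_0$. Hence $\gamma$ at least doubles in case (A), and it never decreases in case (B).

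The sizes of the listed nodes are bounded by a geometric series. Viewing the new root as a refinement of the node with largest $\rho$, we see that the loss grows by $O(k/\gamma)$.

Case (B) occurs at most $11$ times. So there are $O(\log k)$ phases, the loss is always $O(k)$, and the cost is $O(k+k^{9/10}\sqrt\kappa\log k)=O(k)$. Inductively, this justifies every use of Lemmas 2.4 and 4.8. When the process stops, let $V_1$ be the complement of the edges deleted in the last frame.

*Removing knowledge of $M^*$.* Let $j_1,j_2,\dots$ be the sizes of the non-empty batches of edges taken from $M^*$. By (4.3), each phase contributes $O(\sqrt{g^*/\gamma})$ to $\sum\sqrt{j_i}$. Hence $\sum\sqrt{j_i}=O(\sqrt{g^*})$ and $\sum j_i=O(g^*)$.

We need only guess the vertex sets of the batches. The logarithm of the number of choices is at most
$$k\sum_i j_i\log(e\lambda k/j_i)\le k\log(e\lambda)\sum_i j_i+2k\sum_i\sqrt{kj_i}=O(k^2).$$
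There are $k^{O(k)}$ choices for the sizes and the sequence of operations. A perfect matching on the deleted vertices can be recovered by dynamic programming. ∎

### 4.5. Proof of Theorem 3.1

Take $V_1$ and $\mathcal A_1$ from Lemma 4.9. We maintain a refinement $\mathcal A=(U,\mathcal P)$ of $\mathcal A_1$, of cost $O(k)$, such that $Z=V_1\setminus U$ has size $O(k^2)$. Since $g_1\ge k/\log_2\lambda$, any $O(k^2\sqrt\lambda\log\lambda)$ vertices of $U_1$ have weight at most $\eta^4m$ in $\mathcal A_1$. In particular, all the frames below are sound.

In each round, fix a set $P$ of $10\eta q$ open blocks. A *cell* is a non-empty set $X\subseteq Z\cap U_1$ of size at most $k-2$ lying in one open block or one piece of $\mathcal A_1$. A *completion* of $X$ is a set $T\subseteq F\cap P$ such that $X\cup T$ is an $\mathcal A_1$-admissible edge. Its class lies above $-[X]$ in the group of $\mathcal A_1$, so there are $g/g_1\le2\log_2\lambda$ possible classes.

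Call a possible class *blocked* if some $k^2\sqrt\lambda$ vertices outside $X$ meet every completion of that class. Not all are blocked. Otherwise, delete the blocking sets and $Z\setminus X$ from $\mathcal A_1$, and apply Lemma 2.3(b) to obtain a contradiction. Assign each cell a possible class $\operatorname{val}(X)$ not yet known to be blocked.

We claim that there are a matching $Y$ of at most $3g$ edges in $H[V_1]$, and a partition $\mathcal X$ of $Z\setminus V(Y)$ into at most $2q$ cells, such that
$$[V(Y)\cap U]+\sum_{X\in\mathcal X}\operatorname{val}(X)=[U].\tag{4.4}$$

Start with a perfect matching of $H[V_1]$ and no cells. Replacing an edge inside $U_1$ by the singleton cells of its vertices in $Z$ changes the left side of (4.4) by an element of $\Gamma_0$. Among any $g$ such changes, some non-empty set sums to zero, as in the pigeonhole argument of [12]. So we can reduce to $|Y|<g+2g_1\le3g$.

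In the same way, we can merge cells until there are no $g$ disjoint pairs of cells whose unions are cells. Apart from $2g$ cells, each block or piece then contains at most one cell of size at most $(k-2)/2$. Hence $|\mathcal X|\le q+O(k)\le2q$, which proves the claim.

We can find $Y$ and $\mathcal X$ efficiently by colour coding. The dynamic programme records the covered subset of $Z$, the colours used by $Y$, the number of cells and an element of $\Gamma$.

Delete $V(Y)$ from $U$. If the order grows, begin a new round. Otherwise apply Lemma 4.8, and begin a new round if it gives an improvement.

If it gives an absorber $W$, greedily choose disjoint completions of the cells in $\mathcal X$, with the assigned classes, avoiding $W\cup V(Y)$. Suppose that this succeeds. The completions lie in $P$, and by (4.4) the uncovered set has class zero. The absorber then gives a perfect matching of $H[V_1]$ or an extremal pair.

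Suppose instead that it fails. Fewer than $k^2\sqrt\lambda$ vertices were forbidden, so we have found a blocked class for some cell. Record this, restore $\mathcal A$, and repeat the round with another assignment. This happens $n^{O(k)}$ times.

The order at least doubles in all rounds but at most one. A round adds $O(kg)$ vertices to $Z$, so $|Z|=O(k^2)$ throughout. There are $O(\log k)$ cheap and at most $11$ expensive improvements, so the cost remains $O(k)$. ∎

## 5. The extremal case

### 5.1. Proof strategy and notation

Let $(A_0,I_0)$ be an extremal pair, and put $t=k+c$ and $s=m/10$. Call a socket in $I_0$ *good* if it has at least $(1-40\alpha)m$ neighbours in $A_0$.

For a family $\mathcal S$ of $s$ disjoint good sockets, let $A(\mathcal S)$ consist of the neighbours of at least $s/100$ of them. It contains all but $O(\alpha m)$ vertices of $A_0$. If it has more than $m$ vertices, discard vertices outside $A_0$ until it has $m$.

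Given $A=A(\mathcal S)$, define the *slack* of a matching $M$, as in [6], to be
$$|A\setminus V(M)|-(m-|M|).$$
We aim for a matching of slack zero whose uncovered vertices outside $A$ can be partitioned into sockets. We want each socket to miss few uncovered vertices of $A$, and each such vertex to be a neighbour of many sockets. Hall's theorem then completes the matching.

### 5.2. Proof modulo claims

Theorem 3.2 follows from the three claims below. All their searches take time $2^{O(kt)}n^{O(k)}$.

**Claim 5.1.** *We can find $\mathcal S$ such that $A=A(\mathcal S)$ satisfies one of the following.*

*(i) We have a matching $Y$ of size $2(m-|A|)+20k$ in $H-A$ that meets $O(\alpha m)$ sockets of $\mathcal S$.*

*(ii) $H-A$ has no matching of size $200t$.*

**Claim 5.2.** *In case (i), we can find a perfect matching.*

**Claim 5.3.** *In case (ii), we can find a perfect matching.*

### 5.3. Proofs of the claims

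*Proof of Claim 5.1.* We first show that (i) holds whenever $|A|\le m-3t$. Discard the $O(\alpha m)$ sockets meeting $A$. For each remaining socket, choose $d=m-|A|-c$ neighbours outside $A$.

Keep each socket with probability $1/2$, and keep a chosen incidence if its socket is kept and its vertex lies in no kept socket. By conditional expectations, we can keep at least $0.9sd/4$ incidences. They form a bipartite graph of maximum degree at most $s/100$. König's theorem gives $22d\ge2(m-|A|)+20k$ disjoint edges, as required.

Now choose any $\mathcal S_1$, and put $A_1=A(\mathcal S_1)$. We may assume that $|A_1|>m-3t$. Use colour coding to search for a matching $Y^+$ of size $200t$ in $H-A_1$. If there is none, we have (ii).

Otherwise choose $\mathcal S_2$ avoiding $Y^+$ and the sockets of $\mathcal S_1$, and put $A_2=A(\mathcal S_2)$. We may assume that $|A_2|>m-3t$, so $26t$ edges suffice for (i). If $|A_2\setminus A_1|\le100t$, take them from $Y^+$. If not, then $|A_1\setminus A_2|\ge97t$. Greedily match $26t$ vertices of $A_1\setminus A_2$ to sockets of $\mathcal S_1$ avoiding $A_1\cup A_2$. These edges meet at most $26t$ sockets of $\mathcal S_2$. ∎

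*Proof of Claim 5.2.* Put $I=I_0\setminus A$ and $W=V\setminus(A\cup I)$. Choose a set $P$ of $\sqrt\alpha q$ blocks containing at least $\sqrt\alpha n/2$ vertices of $I$ outside $Y$ and the sockets of $\mathcal S$.

To *complete* a set, pad it to a socket $S$ with such vertices from one block of $P$. Then add an unused vertex of $N^*(S)\setminus(W\cup P)$. As $W\cup P$ contains only $O(\sqrt\alpha m)$ vertices of $N^*(S)$, all the greedy completions below succeed.

*Edges that reduce slack.* Put $r=\alpha^{2/3}m$. Complete $2r$ disjoint pairs from $A$ to disjoint edges, each of which contains two or three vertices of $A$. Each meets $V(Y)$ in at most one vertex. So one half $Y'$ of $Y$ avoids at least $r$ of them, and we reserve those. The slack of $Y'$ is $10k$.

*Parity.* Define $\psi:V\to\mathbb Z_2$ by setting $\psi=0$ on $I$ and $\psi=1$ on $A$. For each $v\in W$, complete $v$ to an edge $e_v$ and choose $\psi(v)$ so that $\psi(e_v)=1$. The edges $e_v$ need not be disjoint.

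The slack of a matching covering $W$ is congruent modulo $2$ to $\psi(V)-m$ plus the number of its edges with $\psi(e)=0$. If $H$ has no such edge, then the slack is even, because $H$ has a perfect matching.

Otherwise take $e$ with $\psi(e)=0$, and complete the vertices $v\in e\cap W$ to disjoint edges $e'_v$. If some $\psi(e'_v)=0$, take the two matchings $\{e_v\}$ and $\{e'_v\}$ for that $v$. If not, take $\{e\}$ and $\{e'_v:v\in e\cap W\}$.

These two matchings cover the same part of $W$ and give opposite parities. Reserve their vertices. Discard the at most $2k$ edges of $Y'$, and at most $2k$ reserved edges, that they meet.

*Covering $W$.* Cut the remaining vertices of $W\setminus V(Y')$, block by block, into $O(\alpha m)$ sets of size at most $k-1$, and complete them. We allow the last vertex of a completion to lie in an original edge of $Y'$. When this happens, the new edge avoids $A$. Put it permanently into $Y'$ in place of that original edge, and restart the covering. There are at most $|Y'|$ restarts.

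Each covering edge has at most one vertex in $A$. Add the parity matching that makes the slack even, if the two were reserved. The slack is now non-negative, even and $O(\alpha m)$. Reduce it to zero using reserved edges that all have the same number of vertices in $A$.

All but $O(r)$ sockets of $\mathcal S$ remain uncovered and inside $I$. Partition the rest of the uncovered part of $I$ into good sockets. Each socket misses $O(\alpha m)$ vertices of $A$, and each vertex of $A$ is a neighbour of at least $s/200$ sockets. Hall's theorem applies. ∎

*Proof of Claim 5.3.* Put $\nu=200t$ and $r=4\nu$. Apply Lemma 4.1 to $R=V\setminus A$, obtaining $B$. A socket in $R$ that is not wild misses at most $r$ vertices of $A$.

Let $M^*$ be a perfect matching. Fewer than $\nu$ of its edges avoid $A$. Since $|A|\le m$, fewer than $\nu$ contain two or more vertices of $A$. Let $Y$ consist of all these edges and those meeting $B$. Then $|Y|=O(t)$, and $Y$ has slack zero.

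Fewer than $3\nu$ of the sockets $e\setminus A$, for $e\in M^*\setminus Y$, are wild. Choose a family $\mathcal Q$ of $8r$ that are not. At most $2r$ vertices of $A$ are missed by at least half of $\mathcal Q$. Add their edges of $M^*$ to $Y$, and remove the corresponding sockets from $\mathcal Q$.

Every vertex of $A\setminus V(Y)$ now has at least $2r$ neighbours in $\mathcal Q$. So $Y$ can be extended using $\mathcal Q$ to cover any $2r$ vertices of $A$, while keeping slack zero.

Let $p=O(kt)$ bound the number of vertices in $Y$ and $\mathcal Q$. The algorithm splits $V$ into $20p$ nearly equal parts and tries every union $P$ of $p$ parts. Each has size at most $n/10$, and one contains $Y$ and $\mathcal Q$.

For each $P$, use Lemma 4.1 to choose $s$ disjoint sockets in $R\setminus(B\cup P)$ that are not wild. Let $A'$ consist of the at most $2r$ vertices of $A$ missed by at least half of them. Use colour coding to search in $H[P\cup A]$ for a matching of $O(t)$ edges that covers $A'\cup B$ and has slack zero. For the correct $P$, one exists.

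Keep the $s$ sockets, and partition the rest of the uncovered part of $R$ by Lemma 4.1. Each socket misses at most $r$ vertices of $A$, and each uncovered vertex of $A$ is a neighbour of at least $s/2$ sockets. Hall's theorem applies. ∎

## 6. The lower bound

Under ETH, there is $\varepsilon_0>0$ such that perfect matching in $3$-graphs on $u$ vertices cannot be decided in time $2^{\varepsilon_0u}$. This follows from sparsification [8] and the linear-size reduction to three-dimensional matching [10]; see [9]. We hide such an instance inside a cyclic divisibility barrier of the kind used in [12].

*Proof of Theorem 1.4.* Let $k\ge10$, and put $t=\max\{c,\lfloor k/2\rfloor-2\}$ and $r=\lfloor k/3\rfloor$. Let $J_0$ be a $3$-graph on $u\le k(k+c)/10\le3rt$ vertices, where $3\mid u$.

Add disjoint triples until there are $3rt$ vertices, and then add $(k-3r)t$ dummy vertices. Define a $k$-graph $J$ whose edges are the unions of $r$ disjoint triples and $k-3r$ dummy vertices. It has $kt$ vertices, and it has a perfect matching exactly when $J_0$ does. If $t=c$, then $H=J$ already satisfies the codegree condition.

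Otherwise put $g=t+1$ and $m=2k$, so that $k\ge2g+1$. Label the vertices of $J$ with $0\in\mathbb Z_g$. Add $m-t$ disjoint $k$-sets of new vertices, each having at least two vertices of every label and label sum $1$. Let $H$ consist of the edges of $J$ and all $k$-sets with label sum $1$.

Every label occurs more than $3k$ times, so $\delta_{k-1}(H)\ge2k=n/k$. A perfect matching of $J$ extends to one of $H$. Conversely, if a perfect matching of $H$ uses $j$ edges of $J$, then $m-j\equiv m-t\pmod g$. Since $0\le j\le t=g-1$, we have $j=t$, and these edges form a perfect matching of $J$.

In both cases $n\le2k(k+c)$. Given large $u$, either put $c=0$ and vary $k$, or fix $k$ and vary $c$, so that $10u\le k(k+c)\le20u$. Then $n^{O(k)}=2^{o(u)}$, and the theorem follows with $\varepsilon=\varepsilon_0/40$. ∎

*Proof of Corollary 1.5.* We may assume that $m=n/k\ge2$. The codegree condition gives $N\ge\binom nk/k\ge m^{k/3}$.

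If $m\ge k$, then $k=O(\log N/\log\log N)$ and $n^k=N^{O(1)}$, so Theorem 1.2 applies. If $m<k$, dynamic programming takes time $2^{O(km)}$, and
$$km=O\big((k\log m/\log k)^2\big)=O\big((\log N/\log\log N)^2\big).$$
For the lower bound, the construction above with $c=0$ has $\log N=O(k\log k)$, so it has $(\log N/\log\log N)^2=O(k^2)$. ∎

## 7. Concluding remarks

Exhaustive search takes time $2^{O(n)}$, and our hard instances have $n=\Theta(k(k+c))$. The algorithm shows that larger instances are no harder, apart from a factor $n^{O(k)}$. We have not tried to optimise the absolute constants, which are large.

The bound $g\le2k$ on the order of a frame uses the codegree condition, so our proof does not cover minimum $\ell$-degree conditions with $\ell<k-1$.

**Problem 7.1.** Suppose that $k$ is part of the input and the minimum $\ell$-degree is at least that of the largest space barrier. What is the complexity of finding a perfect matching, as a function of $k$ and $\ell$?
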